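# A short proof of the type-refined face count of the generalized cluster complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douvropoulos and Josuat-Vergès counted the faces and the positive faces of the generalized cluster complex by parabolic type. We give a short, case-free proof of their formulas. The idea is that the logarithm of the zeta function of the noncrossing partition lattice acts on the class functions $g\mapsto z^{\dim V^g}$ as $h\,d/dz$. This follows by induction from one trace computation and one cyclic shift. The same identity gives the Kreweras formulas for multichains of noncrossing partitions.

## 1. The theorem and its history

Let $W$ be a finite real reflection group acting on an $n$-dimensional Euclidean space $V$ with no nonzero fixed vector. Let $T$ be its set of reflections and $S$ a set of simple reflections. The *flats* are the intersections of reflecting hyperplanes, or equivalently the fixed spaces $V^g$ of the elements $g\in W$. Write $X\sim Y$ for flats in the same $W$-orbit.

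For a flat $X$, let $W_X$ be its pointwise stabilizer. The normalizer $N(W_X)$ is the setwise stabilizer of $X$, and we put $n_X=[N(W_X):W_X]$. Let $p_X$ be the characteristic polynomial of the reflection arrangement restricted to $X$. By Möbius inversion, its definition amounts to the following sum over flats:

$$\sum_{Y\subseteq X}p_Y(z)=z^{\dim X}.\tag{1}$$

Suppose $W$ is irreducible, with Coxeter number $h$. Split $S=S_+\sqcup S_-$ into two sets of pairwise commuting reflections, with products $c_+$ and $c_-$, and put $c=c_+c_-$.

The vertices of the Fomin–Reading complex $\Upsilon(W,m)$ [FR] are the negative simple roots and $m$ coloured copies of each positive root. A face is *positive* if it contains no negative root. The reflections of a face $f$ have an ordered product $\pi(f)$, recalled in §2. Following [DJV1], the *type* of $f$ is the orbit of the fixed space of $c_+\pi(f)c_-$.

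Let $\gamma(X,m)$ and $\gamma^+(X,m)$ count the faces and the positive faces whose type is the orbit of $X$. Let $\kappa(X,m)$ count the multichains $w_1\le\dots\le w_m$ of noncrossing partitions with $V^{w_1}\sim X$. Let $\kappa^+(X,m)$ count those in which $w_m$ has *full support*, meaning that it lies in no proper standard parabolic subgroup $W_I$.

**Theorem 1.** *Let $W$ be irreducible, let $m\ge1$, and let $X$ be a flat of dimension $k$. Then*

$$\gamma(X,m)=(-1)^k\,\frac{p_X(-mh-1)}{n_X},\qquad \gamma^+(X,m)=(-1)^k\,\frac{p_X(-mh+1)}{n_X},$$

$$\kappa(X,m)=\frac{p_X(mh+1)}{n_X},\qquad \kappa^+(X,m)=\frac{p_X(mh-1)}{n_X}.$$

The first line is the main result of [DJV1] (Corollary 7.3 there). Comparing the two lines gives the reciprocities of [DJV1, Theorem 7.1]. For reducible groups, all four counts multiply over the irreducible factors.

### Previous proofs

The proof in [DJV1] starts from the formula for $\kappa$. It deduces the formula for $\kappa^+$, and then passes to faces by a reciprocity or a bijection. The formula for $\kappa$ goes back to Athanasiadis–Reiner [AR] and Sommers [Som] for $m=1$, and to Rhoades [Rh] for general $m$. In [DJV1] it rests on the classification and a computer check.

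The simplest earlier proof I know of is the case-free one in the extended abstract [DJV2]. It develops a family of combinatorial recursions that determine the numbers, and proves their algebraic counterparts. As I recall it, it combines a recursion expressing additivity in $m$, the type-refined Fomin–Reading recursion, and the matrix-forest theorem of Chapuy–Douvropoulos [CD] for Laplacians of restricted arrangements. The last two tools also appear in [DJV1, §§4, 10]. My comparison with the details of [DJV2] rests on this recollection.

A different approach, through traces on Hecke algebras, gives the total Fuss–Catalan and parking counts [GLTW, DW].

### What is new

Theorem 1 is known. The contribution here is its proof, which is simpler in three ways.

1. **A trace replaces the determinants.** We run the induction on the logarithm of the zeta function. The algebraic side then reduces to one interchange of sums (Lemma 2). No matrix-forest theorem is needed, nor any identity among Coxeter numbers of parabolic subgroups.
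2. **One root replaces the Fomin–Reading recursion.** We need only that the face numbers vanish at $m=-2/h$, and a cyclic shift shows this (Lemma 4). We never identify links of faces or classify the orbits of the rotation.
3. **One identity gives all four formulas.** They are the values $s=\pm m$ of Theorem 5(b). No separate reciprocity theorem or bijection is needed.

The proof uses no classification, no computer, no lemma of [DJV1] or [DJV2], and no Catalan-type counting formula.

Several ideas are borrowed. Combining additivity in $m$ with rotation is, as I recall, the strategy of [DJV2]. Powers of the zeta matrix appear in [DJV1, §5]. The operator $\sum_t(1-t)$ is the $W$-Laplacian of [CD]. Faces are read as falling chains in [ABW, Tz]. Double counting under rotation comes from [FR] and was refined by type in [DJV1, §10]. Rotation as a cyclic shift is familiar from subword complexes [STW].

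## 2. Standard facts

We use five published facts, all with case-free proofs. In (B), (C) and (D), $W$ is irreducible and $c=c_+c_-$.

**(A) Absolute order** ([Bes, §1], [Arm, Chapter 2]). The least number of reflections with product $w$ is $\ell(w)=n-\dim V^w$. Write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$.

A *Coxeter element* is a product of the reflections of any simple system, in any order. These elements form one conjugacy class. For a Coxeter element $c$, the poset of *noncrossing partitions* is the interval $NC=[1,c]$.

Each $w\in NC$ is a Coxeter element of the parabolic subgroup $W_w:=W_{V^w}$, and the interval $[1,w]$ is the same in $W_w$ as in $W$. For $u,w\in NC$, we have $u\le w$ if and only if $u\in W_w$.

**(B) Steinberg's blocks** ([St]; see also [Tz, §2]). Put

$$B_0=S_-,\qquad B_1=S_+,\qquad B_{j+2}=cB_jc^{-1}.$$

Each block consists of pairwise commuting reflections. Moreover $T=B_1\sqcup\dots\sqcup B_h$ and $B_{j+h}=B_j$, so $|T|=nh/2$. Steinberg's total order on $T$ lists $B_1,\dots,B_h$ in turn.

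**(C) The faces** [Tz, Theorem 1.1]. A set of vertices of $\Upsilon(W,m)$ is the same as a tuple

$$f=(f_0,f_1,\dots,f_{mh+1}),\qquad f_j\subseteq B_j.$$

Here $f_0\subseteq S_-$ and $f_{mh+1}\subseteq S_+$ record the negative simple roots. The entries in between form $m$ runs of $h$ blocks, one run for each colour. Let $x_j$ be the product of the elements of $f_j$, and put

$$|f|=\sum_j|f_j|,\qquad \pi(f)=x_{mh+1}\cdots x_1x_0.$$

Then $f$ is a face if and only if $\pi(f)\le c$ and $\ell(\pi(f))=|f|$. This is the description through which [DJV1] defines the type.

**(D) The Möbius function** [ABW, Corollary 4.3]. Let $u\le w$ in $NC$, and let $r=\ell(w)-\ell(u)$. Then $(-1)^r\mu(u,w)$ is the number of ways to write $u=wt_1\cdots t_r$ with $t_1,\dots,t_r$ strictly increasing in Steinberg's order. These are the falling chains of $[u,w]$, read from the top.

**(E) Solomon's identity** [Sol]. We have $\sum_{I\subseteq S}(-1)^{|I|}\operatorname{Ind}_{W_I}^W\mathbf 1=\det$.

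It is convenient to restate (C) in terms of

$$w_f:=c\,\pi(f)^{-1}=c\,x_0x_1\cdots x_{mh+1}.$$

We have $\ell(w_f)\ge n-\ell(\pi(f))\ge n-|f|$, and the two conditions in (C) say that both inequalities are equalities. Also $w_f=c_+(c_+\pi(f)c_-)^{-1}c_+$. Hence

$$f\text{ is a face}\iff \ell(w_f)=n-|f|,\quad\text{and then its type is the orbit of }V^{w_f}.\tag{2}$$

In particular, a face of type $X$ has $\dim X$ vertices.

## 3. A trace computation

Let $R$ be the space of real functions on $W$ whose value at $g$ depends only on the orbit of $V^g$. For real $z$ it contains

$$\Psi_z(g)=z^{\dim V^g}.$$

Let $P_g$ be the orthogonal projection onto $V^g$. For $t\in T$, put $q(t,g)=\operatorname{tr}\big((1-t)P_g\big)$. This number is unchanged when $t$ and $g$ are conjugated simultaneously. So each parabolic subgroup $W'$ has a class function

$$\theta_{W'}(g)=\sum_{t\in T\cap W'}q(t,g)\qquad(g\in W').$$

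Each $1-t$ in this sum vanishes on the fixed space of $W'$. Thus $\theta_{W'}$ is the same whether computed in $V$ or in the reflection representation of $W'$.

Put $\Phi_X=\operatorname{Ind}_{W_X}^W\mathbf 1$ and $\Theta_X=\operatorname{Ind}_{W_X}^W\theta_{W_X}$. An element $g$ fixes the coset $uW_X$ exactly when $uX\subseteq V^g$. Each $Y\sim X$ equals $uX$ for exactly $n_X$ cosets. The formula for an induced class function therefore gives

$$\Phi_X(g)=n_X\sum_{\substack{Y\sim X\\ Y\subseteq V^g}}1,\qquad 
\Theta_X(g)=n_X\sum_{\substack{Y\sim X\\ Y\subseteq V^g}}\ \sum_{\substack{t\in T\\ Y\subseteq V^t}}q(t,g).\tag{3}$$

Both functions lie in $R$ and depend only on the orbit of $X$. When $\dim V^g\le\dim X$, the value $\Phi_X(g)$ is nonzero exactly if $V^g\sim X$. By triangularity, the $\Phi_X$, one for each orbit, form a basis of $R$.

Equations (1) and (3) give the expansion of Orlik and Solomon [OS]:

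$$\Psi_z=\sum_{X/\sim}\frac{p_X(z)}{n_X}\,\Phi_X.\tag{4}$$

Define a linear operator $\Lambda$ on $R$ by $\Lambda\Phi_X=\Theta_X$.

**Lemma 2.** *If $W$ is irreducible, then $\exp(s\Lambda)\Psi_z=\Psi_{z+sh}$ for all real $s$ and $z$.*

*Proof.* Let $d=\dim V^g$. By (4), (3) and (1),

$$(\Lambda\Psi_z)(g)=\sum_{t\in T}q(t,g)\sum_{Y\subseteq V^g\cap V^t}p_Y(z)=\sum_{t\in T}q(t,g)\,z^{\dim(V^g\cap V^t)}.$$

If $V^g\subseteq V^t$, then $q(t,g)=0$. Otherwise the exponent is $d-1$.

The operator $\sum_t(1-t)$ is self-adjoint and commutes with $W$, so it is a scalar. Its trace is $2|T|=nh$, so the scalar is $h$. Hence $\sum_tq(t,g)=h\operatorname{tr}P_g=hd$.

Thus $\Lambda\Psi_z=h\,\frac{d}{dz}\Psi_z$, and Taylor's formula gives the lemma. ∎

## 4. A cyclic shift

For any $W$ and any Coxeter element $c$, let $E$ be the real vector space with basis $\{\langle w\rangle: w\in NC\}$. Define linear maps $\zeta:E\to E$ and $\Phi:E\to R$ by

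$$\zeta\langle w\rangle=\sum_{u\le w}\langle u\rangle,\qquad \Phi\langle w\rangle=\Phi_{V^w}.$$

Since $\zeta-1$ is nilpotent, $\lambda=\log\zeta$ is given by a finite series. The entries of $\zeta^s=\exp(s\lambda)$ are polynomials in $s$. The vector $\lambda\langle w\rangle$ is a combination of the $\langle u\rangle$ with $u<w$, and it is computed inside the poset $[1,w]$.

For the rest of this section, $W$ is irreducible and $c=c_+c_-$. For $I\subseteq S$, let $c_I$ be the subword of $c$ on the letters of $I$. Then $c_I\le c$, $\ell(c_I)=|I|$ and $W_{c_I}=W_I$. Put

$$\varepsilon_y=\sum_{I\subseteq S}(-y)^{n-|I|}\langle c_I\rangle,\qquad \varepsilon=\varepsilon_1.$$

Note that $\varepsilon_0=\langle c\rangle$. Since $W_c=W$ and $\det g=(-1)^{n-\dim V^g}$, fact (E) gives

$$\Phi\langle c\rangle=\Psi_1,\qquad \Phi\varepsilon=\Psi_{-1}.\tag{5}$$

Let $\nu(f)=|f_0|+|f_{mh+1}|$ be the number of negative roots in $f$.

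**Lemma 3.** *For every integer $m\ge1$,*

$$\sum_{f\in\Upsilon(W,m)}(-1)^{|f|}\,y^{\nu(f)}\,\Phi_{V^{w_f}}=\Phi\,\zeta^{-m}\varepsilon_y.$$

*Proof.* Choosing $f_0$ and $f_{mh+1}$ amounts to choosing $I=S\setminus(f_0\cup f_{mh+1})$, and this choice has weight $(-y)^{n-|I|}$. The element $w_f$ is conjugate to

$$(x_{mh+1}\,c\,x_0)\,x_1\cdots x_{mh}=c_I\,x_1\cdots x_{mh}.$$

Multiply $c_I$ on the right by the reflections of $f_1,\dots,f_{mh}$, one at a time. Each step changes $\ell$ by $\pm1$. By (2), $f$ is a face exactly when every step lowers $\ell$, that is, goes down a cover relation of $NC$.

The reflections of one colour form an arbitrary increasing sequence in $T$. By (D), the signed number of ways to descend from $w$ to $u$ in one colour is $\mu(u,w)$. This is the coefficient of $\langle u\rangle$ in $\zeta^{-1}\langle w\rangle$. So each of the $m$ colours applies $\zeta^{-1}$ once. ∎

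**Lemma 4.** $\Phi\,\zeta^{2/h}\varepsilon=\Psi_1$.

*Proof.* Fix a flat $X$ of dimension $k$. Let $(-1)^kF(m,y)$ be the coefficient of $\Phi_X$ in $\Phi\zeta^{-m}\varepsilon_y$. Then $F$ is a polynomial in $m$ and $y$. For integers $m\ge1$, Lemma 3 gives

$$F(m,y)=\sum_{f\text{ of type }X}y^{\nu(f)}.$$

If $k=0$, only the empty face contributes, so $F=1$. In this case $\Phi_X=\Psi_1$. It remains to show that $F(-2/h,1)=0$ when $k>0$.

Let $m$ be a positive even integer. By (B), the map

$$f\longmapsto f'=(c^{-1}f_2c,\ \dots,\ c^{-1}f_{mh+1}c,\ f_0,\ f_1)$$

permutes the tuples in (C). It shifts the sequence of sizes $|f_j|$ cyclically by two places. Moreover,

$$w_{f'}=(x_2\cdots x_{mh+1})(c\,x_0x_1)\quad\text{is conjugate to}\quad w_f=(c\,x_0x_1)(x_2\cdots x_{mh+1}).$$

By (2), the map permutes the faces of type $X$.

Let $a_j$ be the sum of $|f_j|$ over these faces. By the shift, $a_j$ depends only on the parity of $j$. Half of the $mh+2$ indices have each parity, and $0$ and $mh+1$ have opposite parities. Therefore

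$$k\,F(m,1)=\sum_{j=0}^{mh+1}a_j=\frac{mh+2}{2}\,(a_0+a_{mh+1})=\frac{mh+2}{2}\,\frac{\partial F}{\partial y}(m,1).$$

The two outer expressions are polynomials in $m$ that agree at infinitely many values, so they are equal. Now put $m=-2/h$. ∎

## 5. The induction

**Theorem 5.**

(a) *For every finite real reflection group $W$ and every Coxeter element $c$, we have $\Phi\lambda\langle c\rangle=\theta_W$.*

(b) *If $W$ is irreducible and $c=c_+c_-$, then for all real $s$,*

$$\Phi\,\zeta^s\langle c\rangle=\Psi_{sh+1},\qquad \Phi\,\zeta^s\varepsilon=\Psi_{sh-1}.$$

*Proof.* We use induction on the rank. In rank $0$, both sides of (a) are zero.

*Reducible case.* Let $W=W_1\times W_2$ with both factors of smaller rank, and write $c=c_1c_2$. Then $NC=NC_1\times NC_2$, so $\zeta=\zeta_1\otimes\zeta_2$ and $\lambda=\lambda_1\otimes1+1\otimes\lambda_2$. The map $\Phi$ is the tensor product of the corresponding maps for $W_1$ and $W_2$, and these send $\langle c_i\rangle$ to $\mathbf 1$. By induction,

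$$\Phi\lambda\langle c\rangle=\theta_{W_1}\otimes\mathbf 1+\mathbf 1\otimes\theta_{W_2}=\theta_W.$$

*Irreducible case.* Statement (a) is unchanged by conjugating $c$, so take $c=c_+c_-$. Let $E'\subset E$ be the hyperplane spanned by the $\langle w\rangle$ with $w<c$.

For $w<c$, fact (A) lets us apply (a) to the group $W_w$, which has smaller rank, and its Coxeter element $w$. Induce that identity from $W_w$ to $W$. By transitivity of induction,

$$\Phi\lambda\langle w\rangle=\Theta_{V^w}=\Lambda\Phi\langle w\rangle.$$

So $\Phi\lambda=\Lambda\Phi$ on $E'$. Since $\lambda E'\subseteq E'$, the identity

$$\Phi\,\zeta^s=\exp(s\Lambda)\,\Phi\tag{6}$$

holds on $E'$ for every $s$.

For $s=2/h$, it also holds on the vector $\varepsilon$. Indeed, Lemma 4, Lemma 2 and (5) give

$$\Phi\,\zeta^{2/h}\varepsilon=\Psi_1=\exp\!\big(\tfrac2h\Lambda\big)\Psi_{-1}=\exp\!\big(\tfrac2h\Lambda\big)\Phi\varepsilon.$$

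The coefficient of $\langle c\rangle$ in $\varepsilon$ is $1$, so $E=E'\oplus\mathbb R\varepsilon$. Hence (6) holds on all of $E$ for $s=2/h$. By iteration, it holds on $E$ for $s=2j/h$ with $j=1,2,\dots$.

Apply (6) to $\langle c\rangle$ and to $\varepsilon$. By (5) and Lemma 2, this gives (b) for infinitely many $s$. Both sides of (b) are polynomial in $s$, so (b) holds for all $s$.

Finally, differentiate $\Phi\zeta^s\langle c\rangle=\Psi_{sh+1}=\exp(s\Lambda)\Psi_1$ at $s=0$. Since $\Psi_1=\Phi_{\{0\}}$, we get $\Phi\lambda\langle c\rangle=\Theta_{\{0\}}=\theta_W$, which is (a). ∎

**Proof of Theorem 1.** Take $y=1$ and $y=0$ in Lemma 3, and $s=-m$ in Theorem 5(b). This gives

$$\sum_{X/\sim}(-1)^{\dim X}\gamma(X,m)\,\Phi_X=\Psi_{-mh-1},\qquad \sum_{X/\sim}(-1)^{\dim X}\gamma^+(X,m)\,\Phi_X=\Psi_{-mh+1}.$$

Comparing coefficients with (4) proves the formulas for $\gamma$ and $\gamma^+$.

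Next, $\zeta^m\langle c\rangle$ is the sum of $\langle w_1\rangle$ over all multichains $w_1\le\dots\le w_m$ in $NC$. By (A), an element $w\in NC$ satisfies $w\le c_I$ exactly when $w\in W_I$. By inclusion–exclusion, $\zeta\varepsilon$ is therefore the sum of the $\langle w\rangle$ with $w$ of full support. So $\zeta^m\varepsilon$ is the sum of $\langle w_1\rangle$ over the multichains in which $w_m$ has full support. Theorem 5(b) with $s=m$, together with (4), gives the formulas for $\kappa$ and $\kappa^+$. ∎

**Example.** In type $A_2$ we have $h=3$ and $\lambda\langle c\rangle=\sum_{t\in T}\langle t\rangle-\frac12\langle1\rangle$. Evaluated at the identity, a reflection and a $3$-cycle, its image under $\Phi$ is

$$3\,(3,1,0)-\tfrac12\,(6,0,0)=(6,3,0).$$

This is $\theta_W(g)=h\dim V^g$, as Theorem 5(a) asserts.
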